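\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Forward-Only Padded Decompositions \\ and Negative-Weight Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve negative-weight single-source shortest paths on $n$-vertex graphs, with integral weights of magnitude at most $W$, using $n\,\mathrm{polylog}(nW)$ expected queries. Each query asks a vertex for one sufficiently cheap outgoing edge, and the bound does not depend on the number of edges. The main ingredient is a padded decomposition of directed graphs that never searches backwards. As a consequence, the lowest Walrasian prices of a gross substitutes market can be computed from an optimal allocation with a near-linear number of queries to individual buyers.
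\end{abstract}

\section{Introduction}

Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW} showed that shortest paths with negative integral weights can be computed in near-linear time. Their algorithm has since been made faster~\cite{BCF,LMR} and deterministic~\cite{Li,HJS,Duong}, and real weights can now be handled in almost-linear time~\cite{HLLZ}. All of these algorithms read every edge, and they search along edges in both directions.

Some natural instances allow neither. Equilibrium prices in a market are distances in a dense graph on the items. The out-edges of an item are known only to its owner, while its in-edges are spread over all the buyers. One question to one buyer finds a useful out-edge, but finding a useful in-edge may require asking everybody.

We model this access as follows. The algorithm knows the vertex set $V$ of a directed graph $G=(V,E,w)$. A \emph{probe} consists of a vertex $u$ and thresholds $\theta:V\to\mathbb Q\cup\{-\infty\}$. The answer is some edge $(u,v)$ with $w(u,v)<\theta(v)$, together with its weight, or the statement that no such edge exists. The choice among qualifying edges is adversarial. Probes are essentially the demand queries of Nisan's model for bipartite matching~\cite{Nisan}.

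The best bound on the number of probes that we know how to extract from earlier work is about $n^{3/2}$, from Goldberg's scaling algorithm~\cite{Goldberg}. On the other side, $n-1$ probes are necessary, since two unprobed vertices can hide a negative cycle. We close this gap up to logarithmic factors.

\begin{theorem}\label{thm:main}
Let $G$ have $n$ vertices and integral weights in $[-W,W]$. There is a Las Vegas algorithm that makes $O(n\log^5n\log^3(nW))$ probes in expectation. It outputs a negative cycle if $G$ has one, and a shortest path tree from a given source otherwise.
\end{theorem}

The algorithm is also time-efficient. Each probe has $\theta(v)=t+p(v)$ on a set $T$ and $\theta(v)=-\infty$ elsewhere, and the priced set $(T,p)$ changes only by insertions and deletions. These changes, together with all other work, amount to $n\,\mathrm{polylog}(nW)$ operations in expectation. So one dynamic weighted nearest-neighbor structure, for one direction of the edges, is all that an implementation needs.

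We derive two consequences in \Cref{sec:applications}.

\begin{corollary}\label{cor:market}
Consider $n$ items and $k$ buyers with monotone gross substitutes valuations taking values in $\{0,\ldots,W\}$, and an allocation of all the items. With $O((n+k)\log^8((n+k)W))$ expected demand and value queries, each to a single buyer, one can decide whether the allocation maximizes welfare and, if it does, compute the pointwise lowest Walrasian prices.
\end{corollary}

\begin{corollary}\label{cor:matroid}
Consider two matroids on $n$ elements with integral weights in $[-W,W]$, and a common independent set $I$. With $O(n\log^9(nW))$ expected rank queries, one can decide whether $I$ has maximum weight among the common independent sets of its size.
\end{corollary}

The standard approach to \Cref{cor:market} writes down an exchange graph~\cite{Murota,PLW}, which can take $\Omega(n(n+k))$ queries.

\paragraph{Related work.}
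The closest work is Li's algorithm~\cite{Li}. We use his notion of padded decomposition and his way of combining recursive solutions, inside the scaling framework of~\cite{Goldberg,BNW}. What is new is the construction of the decomposition. Growing balls from random centers at geometrically changing rates appears in~\cite{BFHL,LMR}, and the two-sided communication complexity of negative-weight shortest paths is studied in~\cite{CJSY}.

\paragraph{Limitations.}
\Cref{thm:main} extends near-linear complexity to a weaker access model. It does not give a faster algorithm for explicit graphs, and unlike~\cite{Li} it is randomized. It also falls short of what we regard as the main remaining question in the area, a near-linear time algorithm for \emph{undirected} graphs with negative weights, which we were unable to resolve.

\subsection{Our Techniques}

The decomposition of~\cite{Li} picks a vertex and grows its out-ball and its in-ball at the same time. If one of them is small, it is removed, and its size pays for both searches. If both are large, their intersection has small diameter. We cannot grow an in-ball, and a single large out-ball says nothing about diameter.

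We replace the in-ball by a counting argument. Suppose that most vertices survive the removal of small out-balls, and that \emph{every} survivor has an out-ball containing $90\%$ of the graph. Then most vertices have a large in-ball, although we cannot tell which ones. Every survivor reaches each of these vertices quickly, since a large out-ball meets a large in-ball. We therefore sample a few centers and keep the survivors that a majority of the centers reach quickly. This set has small weak diameter.

The difficulty is in the word ``every''. We cannot afford to test each vertex, because a failed test explores most of the graph. Plain sampling also fails, because vertices with small out-balls may be rare. Instead, we run searches from random vertices with geometrically decreasing budgets, using more searches when the budget is smaller. Such a pass need not remove a given vertex $v$ with a small out-ball. We show, however, that it halves the number of vertices remaining near $v$, at the cost of a slightly smaller radius. After logarithmically many passes nothing remains near $v$, not even $v$ itself.

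\subsection{Preliminaries}

We assume that $n\ge2$, that $W\ge1$, and that $G$ has no loops. Let $L=\lceil\log_2n\rceil+1$ and $\Lambda=\lceil\log_2(2nW)\rceil$. A number is \emph{small} if its magnitude is $2^{O(\Lambda)}$. We write $|P|$ for the number of edges of a walk $P$.

A potential $\phi$ is \emph{valid} for weights $c$ if $c(u,v)+\phi(u)-\phi(v)\ge0$ on every edge. We will multiply all weights by a positive number, add a constant to them, re-weight by a potential, and pass to induced subgraphs. After any such changes, one probe in the new graph is simulated by one probe in $G$.

Given integral weights $c$, the \emph{length} $\ell(e)$ of an edge is $0$ if $c(e)\le0$, and otherwise the largest power of two that is at most $c(e)$. Thus
\[ \ell(e)\le\max\{c(e),0\}\le2\ell(e). \]
Balls and diameters always refer to lengths. For a set $Y$ and $u\in Y$, let $B_Y(u,r)$ be the set of vertices reached from $u$ by a path inside $Y$ of length at most $r$. A set has \emph{weak diameter} at most $d$ if any ordered pair of its vertices is joined by a path of length at most $d$, which may leave the set.

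Rounding to powers of two is what makes Dijkstra's algorithm affordable with probes.

\begin{lemma}\label{lem:search}
For small $r$, the vertices of $B_Y(u,r)$ can be listed in order of their distance from $u$, together with these distances and a shortest path tree. Listing the first $t$ vertices takes $O(t\Lambda)$ probes.
\end{lemma}
\begin{proof}
List $u$ at time $0$. When a vertex $x$ is listed at time $a(x)$, schedule an event $(x,\lambda)$ at time $a(x)+\lambda$ for each $\lambda\in\{0,1,2,4,\ldots\}$ with $a(x)+\lambda\le r$. Process the events in order of time. At event $(x,\lambda)$, repeatedly probe for an unlisted $y\in Y$ with $c(x,y)<\max\{1,2\lambda\}$, which is equivalent to $\ell(x,y)\le\lambda$. List each vertex found.

Each listed $y$ is reached by a path of length at most $a(y)$. Conversely, the event $(x,\ell(x,y))$ ensures that $a(y)\le a(x)+\ell(x,y)$ whenever the right side is at most $r$. Hence the times are the distances. Every successful probe lists a vertex, and each of the $O(\Lambda)$ events of a listed vertex has at most one unsuccessful probe.
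\end{proof}

Exact distances follow by repeated re-weighting, in the spirit of Gabow's scaling algorithm~\cite{Gabow}.

\begin{lemma}\label{lem:exact}
Consider a graph on $N\le n^{O(1)}$ vertices with small integral weights, and suppose that a small integral valid potential is known. Then the distances and a shortest path tree from a source $s$ can be computed with $O(N\Lambda^2)$ probes.
\end{lemma}
\begin{proof}
Re-weight by the potential, so that all weights are non-negative. Run \Cref{lem:search} from $s$ with a radius exceeding the length of every simple path, and discard the unreached vertices. Let $D(v)$ be the distance to $v$ under the current weights, and let $D'(v)$ be the distance under the lengths. Then $D/2\le D'\le D$.

Since $D'(v)\le D'(u)+\ell(u,v)$ on every edge, $D'$ is a valid potential. Re-weighting by it replaces $D$ by $D-D'\le D/2$. After $O(\Lambda)$ repetitions the integral function $D$ is zero. One more search then finds a tree of zero-weight edges, which is a shortest path tree for the original weights.
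\end{proof}

Finally, we recall scaling. Let $\beta$ range over the powers of two, from the smallest one that is at least $nW$ down to $1$. Starting with $\phi=0$, we maintain a potential such that the weights
\[ c(u,v)=2n\cdot w(u,v)+\beta+\phi(u)-\phi(v) \]
are all at least $-\beta$. A \emph{scaling step} finds either a valid potential for $c$, or a closed walk $C$ with $c(C)<\beta|C|$. In the second case $w(C)<0$, so $C$ contains a negative cycle of $G$. In the first case we add the new potential to $\phi$ and halve $\beta$, which preserves the invariant.

After the step with $\beta=1$, we have a valid potential for the weights $2nw+1$. A simple cycle has at most $n$ edges, so $G$ has no negative cycle. Similarly, shortest paths for $2nw+1$ are shortest for $w$, and \Cref{lem:exact} finds them. There are $O(\Lambda)$ scaling steps.

\section{Negative-Weight Shortest Paths}\label{sec:sssp}

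Fix one scaling step, with weights $c\ge-\beta$ and the corresponding lengths $\ell$. We first state the decomposition. Given sets $X_1,X_2,X_3$, a \emph{block} of a walk is a run of consecutive vertices that all lie in the same set $X_i$.

\begin{restatable}[Forward-only padded decomposition]{theorem}{Padded}\label{thm:padded}
Fix a constant $\gamma>0$. Let $X\subseteq V$ have $N\ge2$ vertices, let $d>0$ be small, and let $0<\epsilon\le1/25$. There is a randomized algorithm making $O(NL^4\Lambda)$ probes that either fails or outputs sets $X_1,X_2,X_3$ with union $X$ such that
\begin{enumerate}
\item\label{item:size} $|X_1|,|X_3|\le0.99N$ and $|X_1|+|X_2|+|X_3|\le(1+2\epsilon)N$.
\item\label{item:blocks} Every walk inside $X$ of length at most $d$ can be divided into at most $q$ blocks, where $q=O(L^3/\epsilon)$ is an integer depending only on $n$ and $\epsilon$.
\end{enumerate}
With probability at least $1-n^{-\gamma}$, the algorithm does not fail and moreover
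\begin{enumerate}
\setcounter{enumi}{2}
\item\label{item:diameter} Either $|X_2|\le0.99N$, or $X_2$ has weak diameter at most $d/4$.
\end{enumerate}
\end{restatable}

The proof is in \Cref{sec:padded}. Here we use the decomposition to prove the following statement, which implies \Cref{thm:main} by the scaling reduction above.

\begin{theorem}\label{thm:step}
A scaling step can be performed with $O(nL^5\Lambda^2)$ probes in expectation. Any potential it returns is integral and has magnitude $n^{O(1)}\beta$.
\end{theorem}

Set $\epsilon=1/(25L)$, so that $q=O(L^4)$, and set $d_0=3(q+1)n\beta$. A recursive call $(X,d)$ either returns a valid potential for $c$ on $X$, with values in $[-d_0,0]$, or ends the whole step. The first call is $(V,d_0)$. If any failure occurs, we restart the step.

We use two operations. To \emph{close} a walk $P$ within call $(X,d)$, search from its last vertex in the whole graph up to radius $d/2$. If a path $Q$ to the first vertex of $P$ is found, output the closed walk $PQ$, and otherwise fail.

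To \emph{relax} a set $Y\subseteq X$ with respect to labels $\psi:X\to\mathbb Z$, replace $\psi(v)$, for each $v\in Y$, by the minimum of $\psi(u)+c(P)$ over all $u\in X$ and all walks $P$ from $u$ to $v$ whose vertices after the first lie in $Y$. The empty walk at $v$ is allowed, so labels never increase.

\paragraph{The algorithm with parameters $(X,d)$:}
\begin{enumerate}
\item If $|X|\le1$, return the zero potential.
\item\label{step:base} If $d\le\beta$, probe each vertex of $X$ for an edge inside $X$ with $c<0$. If there is such an edge, close it. Otherwise return the zero potential.
\item Apply \Cref{thm:padded} to $X$ and $d$, obtaining $X_1,X_2,X_3$.
\item Recursively solve $(X_i,d)$ if $|X_i|\le0.99|X|$, and $(X_i,d/2)$ otherwise. Let $\phi_i$ be the potential returned for $X_i$.
\item Set $\psi=0$ on $X$ and perform $q+1$ \emph{sweeps}. Each sweep relaxes $X_1$, $X_2$, and $X_3$ in turn.
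\item\label{step:final} If the last sweep changed no label, return $\psi$. Otherwise, take a vertex whose label changed in that sweep, and close the walk that realizes its label.
\end{enumerate}

\begin{lemma}\label{lem:relax}
Each relaxation takes $O(|X|\Lambda^2)$ probes. At all times, $\psi(v)$ is the weight of a known walk inside $X$ that ends at $v$ and has at most $3(q+1)n$ edges. In particular, $-d_0\le\psi\le0$.
\end{lemma}
\begin{proof}
We use induction on the number of relaxations. To relax $X_i$, start with the subgraph induced by $X_i$, and add a source $s$ and a new copy $u^\circ$ of each $u\in X$. Add the following edges:
\begin{itemize}
\item $(s,u^\circ)$ of weight $\psi(u)$, for each $u\in X$;
\item $(s,v)$ of weight $\psi(v)$, for each $v\in X_i$;
\item $(u^\circ,v)$ of weight $c(u,v)$, for each edge $(u,v)$ with $u\in X$ and $v\in X_i$.
\end{itemize}
The new labels are the distances from $s$. The edges out of $s$ are known, and a probe at any other vertex is one probe in $G$.

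Give potential $0$ to $s$, potential $\psi(u)$ to $u^\circ$, and potential $\phi_i(v)-d_0-\beta$ to each $v\in X_i$. This is valid, because $\phi_i$ is valid on $X_i$ and because $\psi\ge-d_0$, $c\ge-\beta$, and $\phi_i\le0$. So \Cref{lem:exact} applies.

We store the shortest path tree of each relaxation, which lets us trace the walks. A relaxation extends a walk by at most $n$ edges, and there are $3(q+1)$ relaxations. Each edge has weight at least $-\beta$, so $\psi\ge-d_0$.
\end{proof}

\begin{lemma}\label{lem:final}
If step~(\ref{step:final}) returns $\psi$, then $\psi$ is valid on $X$. Otherwise $d<d_0$, and the walk $P$ that is closed satisfies $c(P)<0$ and $|P|>d/\beta$.
\end{lemma}
\begin{proof}
Suppose that the last sweep changed nothing. Each edge $(u,v)$ inside $X$ has $v\in X_i$ for some $i$, and relaxing $X_i$ did not lower $\psi(v)$. Hence $\psi(v)\le\psi(u)+c(u,v)$.

For the second statement, observe that after $j$ sweeps we have $\psi(v)\le c(P')$ for every walk $P'$ to $v$ that can be divided into at most $j$ blocks. Indeed, by induction the first $j-1$ sweeps account for the walk before its last block, and the $j$th sweep relaxes a set containing that block.

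Now let $P$ realize a label that decreased in sweep $q+1$. Then $c(P)<0$, and $P$ cannot be divided into at most $q$ blocks. Property~(\ref{item:blocks}) gives $\ell(P)>d$. So the positive weights on $P$ sum to more than $d$, and the negative weights sum to less than $-d$. Therefore $|P|>d/\beta$. By \Cref{lem:relax} we also have $|P|\le d_0/\beta$, so $d<d_0$.
\end{proof}

\begin{lemma}\label{lem:close}
Every closed walk $C$ that is output satisfies $c(C)<\beta|C|$. If all decompositions succeed and satisfy property~(\ref{item:diameter}), then no failure occurs.
\end{lemma}
\begin{proof}
Write $C=PQ$. We have $c(P)<0$ and $c(Q)\le2\ell(Q)\le d$, so $c(C)<d$. In step~(\ref{step:base}) we have $d\le\beta\le\beta|C|$. In step~(\ref{step:final}) we have $d<\beta|P|\le\beta|C|$ by \Cref{lem:final}.

In both steps $d<d_0$. So $X$ is contained in a set that was passed from a call with parameter $2d$ to a call with parameter $d$. By property~(\ref{item:diameter}), that set has weak diameter at most $d/2$. Hence the search for $Q$ succeeds.
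\end{proof}

\begin{proof}[Proof of \Cref{thm:step}]
Each recursive call either shrinks the set by a factor of $0.99$ or halves $d$. Since $d_0/\beta=n^{O(1)}$, the recursion has depth $O(L)$. By property~(\ref{item:size}), the sets at any one level have total size at most $(1+2\epsilon)^{O(L)}n=O(n)$.

A call on $N$ vertices makes $O(NL^4\Lambda)$ probes to decompose and $O(qN\Lambda^2)=O(NL^4\Lambda^2)$ probes to relax. At most one walk is closed per attempt, using $O(n\Lambda)$ probes. So one attempt makes $O(nL^5\Lambda^2)$ probes.

An attempt computes $O(nL)$ decompositions. For a large enough constant $\gamma$, \Cref{lem:close} shows that it fails with probability at most $1/2$. Any output is correct by \Cref{lem:final,lem:close}.
\end{proof}

\section{Padded Decomposition}\label{sec:padded}

We now prove \Cref{thm:padded}, which we recall first.

\Padded*

All walks and distances in this section are taken inside $X$. Let $K$ be a sufficiently large integer constant, depending on $\gamma$, and define
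\[ J=\lceil L/\epsilon\rceil,\qquad\delta=\frac d{16L^2J},\qquad\tau=J\delta,\qquad\rho=L\tau,\qquad\Delta=L\rho=\frac d{16}. \]
Call a pair $A\subseteq A^+$ \emph{padded} if every walk of length at most $\delta$ that starts in $A$ stays in $A^+$.

The algorithm maintains a set $U$ of removed vertices and a set $U^+\supseteq U$, both initially empty. Let $R=X\setminus U$ be the set of remaining vertices. The basic operation is a ball-growing step with a budget.

\paragraph{The operation $\textsc{Carve}(u,r,\nu)$:}
\begin{enumerate}
\item List $B_R(u,r+\tau)$ using \Cref{lem:search}. If more than $\nu$ vertices appear, stop and change nothing.
\item Otherwise, choose $j\in\{0,\ldots,J-1\}$ with $|B_R(u,r+(j+1)\delta)|\le(1+\epsilon)|B_R(u,r+j\delta)|$. Add the larger ball to $U^+$ and the smaller ball to $U$.
\end{enumerate}
Such a $j$ exists because $(1+\epsilon)^J\ge2^L>n$.

\begin{lemma}\label{lem:padded}
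At all times, the pair $(U,U^+)$ is padded and $|U^+|\le(1+\epsilon)|U|$.
\end{lemma}
\begin{proof}
The balls added to $U$ are disjoint, which gives the size bound. Consider a walk of length at most $\delta$ from $U$ to a vertex $y$, and let $x$ be a vertex of the walk that was removed earliest. Just before $x$ was removed, the whole walk was inside $R$. The vertex $x$ was in the smaller ball of that operation, so $y$ was in the larger ball. Hence $y\in U^+$.
\end{proof}

\subsection{Light case}

Define budgets and radii by
\[ \nu_i=0.9N/2^i\qquad\text{and}\qquad r_i=(L-1-i)\tau. \]
Let $I$ be the largest index with $\nu_I\ge1$, so $0\le I\le L-1$. Note that $r_0+\tau=\rho$, and that $r_i+\tau=r_{i-1}$ for $i\ge1$. The carving procedure makes $L$ \emph{passes}, each of the following form.
\begin{enumerate}
\item For each \emph{stage} $i=0,1,\ldots,I$, perform $\lceil KL^2N/\nu_i\rceil$ trials.
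\item In each trial, choose $u\in X$ uniformly at random. If $u\in R$, run $\textsc{Carve}(u,r_i,\nu_i)$.
\end{enumerate}

As soon as $|U|\ge N/20$, the whole procedure stops, and we are in the \emph{light case}. We then output
\[ X_1=U^+,\qquad X_2=R,\qquad X_3=\emptyset. \]
If all passes finish with $|U|<N/20$, we are in the \emph{heavy case}.

\begin{lemma}\label{lem:light}
The carving procedure makes $O(NL^4\Lambda)$ probes. In the light case, $|X_1|\le0.99N$, $|X_2|\le0.95N$, and $|X_1|+|X_2|\le(1+\epsilon)N$.
\end{lemma}
\begin{proof}
A trial in stage $i$ makes $O(\nu_i\Lambda)$ probes, so a stage makes $O(NL^2\Lambda)$ probes. There are at most $L^2$ stages in total.

The last operation removes at most $0.9N$ vertices, so $N/20\le|U|<0.95N$. The size bounds follow from \Cref{lem:padded} and $\epsilon\le1/25$.
\end{proof}

The next lemma is the heart of the construction. It concerns every remaining vertex, including those from which no search was ever started.

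\begin{lemma}\label{lem:all-heavy}
With probability at least $1-n^{-\gamma}/2$, either the light case occurs, or every vertex $v$ in the final set $R$ satisfies $|B_X(v,\Delta)|>0.9N$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ with $|B_X(v,\Delta)|\le0.9N$. For $0\le j\le L$, let $A_j=B_X(v,\Delta-j\rho)$. Let $S_j$ be the part of $A_j$ that remains after $j$ passes. We show that, with high probability, every completed pass $j$ satisfies $|S_j|\le|S_{j-1}|/2$. If all $L$ passes are completed, this gives $|S_L|\le n/2^L<1$. Since $v\in A_L$, it follows that $v$ has been removed.

Condition on the history before pass $j$, and let $s=|S_{j-1}|$. We may assume that $s\ge1$, and we know that $s\le0.9N=\nu_0$. By the triangle inequality, throughout the pass
\begin{equation}\label{eq:inside}
B_R(u,\rho)\subseteq S_{j-1}\qquad\text{for all }u\in R\cap A_j.
\end{equation}
At any moment of stage $i$, call a vertex $u\in R\cap A_j$ \emph{ripe} if
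\[ |B_R(u,r_i+\tau)|\le\nu_i\qquad\text{and}\qquad|B_R(u,r_i)|>\nu_i/2. \]

We first claim that each $u\in S_j$ is ripe during the whole of some stage. Let $i$ be the first stage at whose end $|B_R(u,r_i)|>\nu_i/2$. There is such a stage, because $\nu_I/2<1$ and the ball contains $u$. At the start of stage $i$ we have $|B_R(u,r_i+\tau)|\le\nu_i$. For $i=0$ this follows from~\eqref{eq:inside}. For $i\ge1$ it follows from the minimality of $i$, since $r_i+\tau=r_{i-1}$ and $\nu_i=\nu_{i-1}/2$. Balls only shrink as vertices are removed, so both inequalities hold throughout stage $i$. This proves the claim.

Consequently, if the pass is completed with $|S_j|>s/2$, then some stage has more than $s/(2L)$ ripe vertices before every one of its trials. We bound the probability of this event for a fixed stage $i$.

Call a trial a \emph{hit} if it chooses a ripe vertex $u$. In a hit, \textsc{Carve} stays within its budget and removes a superset of $B_R(u,r_i)$. By~\eqref{eq:inside}, it removes more than $\nu_i/2$ vertices of $S_{j-1}$. So the stage has fewer than $x=2s/\nu_i$ hits. Also, a ripe vertex can exist only if $s>\nu_i/2$, so we may assume that $x>1$.

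Mark a trial if it is a hit, or if at most $s/(2L)$ vertices are ripe before it, or if it is not executed because the procedure has stopped. Whatever the history, each trial is marked with probability at least $s/(2LN)$. The number of marked trials therefore dominates a binomial variable with mean at least
\[ \frac{KL^2N}{\nu_i}\cdot\frac s{2LN}=\frac{KLx}4. \]
In the event under consideration every marked trial is a hit, so fewer than $x$ trials are marked. For $K\ge8$, this is less than half the mean. By a Chernoff bound, the probability is at most $\exp(-KLx/32)\le\exp(-KL/32)$.

A union bound over at most $nL^2$ choices of $v$, $j$, and $i$ proves the lemma when $K$ is large enough.
\end{proof}

\subsection{Heavy case}

Here $|R|>0.95N$. Sample $h=2KL+1$ \emph{centers} from $R$, uniformly and independently. List the ball $B_X(z,\Delta+\tau)$ of each center $z$, which takes $O(NL\Lambda)$ probes in total.

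Let $g(v)$ be the median of the $h$ distances from the centers to $v$, with centers counted with multiplicity. Thus $g(v)\le t$ exactly when more than half of the centers reach $v$ within distance $t$. We can evaluate this condition for every $t\le\Delta+\tau$.

The $J$ sets $\{v:\Delta+j\delta<g(v)\le\Delta+(j+1)\delta\}$, for $0\le j<J$, are disjoint. Choose a $j$ for which this set has size at most $N/J\le\epsilon N$, and define
\[ Z=\{v:g(v)\le\Delta+j\delta\},\qquad Z^+=\{v:g(v)\le\Delta+(j+1)\delta\}. \]
The pair $(Z,Z^+)$ is padded. Indeed, a majority of centers that reach a vertex within distance $t$ also reach everything at distance at most $\delta$ from it within distance $t+\delta$. We output
\[ X_1=U^+,\qquad X_2=R\cap Z^+,\qquad X_3=R\setminus Z, \]
except that we fail if $|X_3|>0.99N$.

\begin{lemma}\label{lem:heavy}
Suppose that $|B_X(u,\Delta)|>0.9N$ for all $u\in R$. Then $|X_3|\le0.2N$. Moreover, with probability at least $1-n^{-\gamma}/2$ over the choice of centers, $X_2$ has weak diameter at most $d/4$.
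\end{lemma}
\begin{proof}
The radius-$\Delta$ ball of each center misses fewer than $0.1N$ vertices. Each vertex of $X_3$ has $g>\Delta$, so it is missed by more than $h/2$ centers. Hence $|X_3|\le0.2N$.

Call $z\in X$ \emph{popular} if at least $0.1N$ vertices reach $z$ within distance $\Delta$. There are fewer than $0.1N|R|$ pairs $(u,z)\in R\times X$ with $\dist(u,z)>\Delta$. Each unpopular $z$ occurs in more than $|R|-0.1N>0.89|R|$ of these pairs. So the number of unpopular vertices is less than $0.1N/0.89<0.12|R|$. Each center is thus popular with probability at least $0.88$. For $K$ large enough, a Chernoff bound shows that more than half of the centers are popular with the stated probability.

Assume that this happens, and let $u,v\in X_2$. More than half of the centers reach $v$ within distance $\Delta+\tau$, so some popular center $z$ does. Since $u\in R$, the ball $B_X(u,\Delta)$ has more than $0.9N$ vertices, and so it contains a vertex that reaches $z$ within distance $\Delta$. Therefore
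\[ \dist(u,v)\le2\Delta+(\Delta+\tau)\le4\Delta=d/4. \qedhere \]
\end{proof}

\subsection{Combining both cases}

We now verify the properties in \Cref{thm:padded}. The probe bound follows from \Cref{lem:light} and the cost of searching from the centers. In both cases the three sets cover $X$.

In the light case, \Cref{lem:light} gives properties~(\ref{item:size}) and~(\ref{item:diameter}). In the heavy case, $|X_1|\le(1+\epsilon)N/20$, and
\[ |X_1|+|X_2|+|X_3|\le|U^+|+|R|+|Z^+\setminus Z|\le(1+2\epsilon)N. \]
So property~(\ref{item:size}) holds whenever there is an output. By \Cref{lem:all-heavy,lem:heavy}, with probability at least $1-n^{-\gamma}$ there is no failure and property~(\ref{item:diameter}) holds.

For property~(\ref{item:blocks}), first consider a walk of length at most $\delta$. From its first vertex in $U$ onwards, if there is one, the walk stays in $U^+=X_1$. The earlier part lies in $R$, which is a single block in the light case. In the heavy case, this earlier part stays in $X_3$ until its first vertex in $Z$, and stays in $X_2$ from then on. So the walk can be divided into at most three blocks.

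Now cut a walk of length at most $d$ greedily into maximal runs of length at most $\delta$. Each run except the last, together with the edge that follows it, has length more than $\delta$. So there are at most $d/\delta+1$ runs, and we may take $q=3(16L^2J+1)=O(L^3/\epsilon)$. This completes the proof of \Cref{thm:padded}.

\section{Applications}\label{sec:applications}

\subsection{Walrasian prices}

Buyer $i$ has valuation $v_i$ and holds the bundle $S_i$. A \emph{demand query} gives non-negative item prices $p$ and returns any bundle $S$ maximizing $v_i(S)-p(S)$. A \emph{value query} returns $v_i(S)$. Prices \emph{support} the allocation if every $S_i$ is such a maximizer. We use the following facts about monotone gross substitutes valuations~\cite{KC,GS}.
\begin{enumerate}
\item They are submodular.
\item A bundle is a maximizer if and only if it cannot be improved by adding one item, dropping one item, or doing both.
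\item An allocation has supporting prices if and only if it maximizes welfare. In that case, the supporting prices are exactly the Walrasian prices.
\end{enumerate}

\begin{proof}[Proof of \Cref{cor:market}]
We use the usual exchange graph. Its vertices are the items, a vertex $o_i$ for each buyer, and a source $s$. With the convention $S_i-o_i=S_i$, its edges are:
\begin{itemize}
\item an edge of weight $0$ from $s$ to every other vertex;
\item an edge $(a,s)$ of weight $v_i(S_i)-v_i(S_i-a)$, for each $a\in S_i\cup\{o_i\}$;
\item an edge $(a,b)$ of weight $v_i(S_i)-v_i(S_i-a+b)$, for each $a\in S_i\cup\{o_i\}$ and each item $b\notin S_i$.
\end{itemize}
A valid potential with $\phi(s)=0$ must have $\phi(o_i)=0$. Writing $p=-\phi$ on the items, the edge inequalities say exactly that $p\ge0$ and that no buyer gains by adding, dropping, or exchanging an item. So a negative cycle exists if and only if the allocation is not optimal. If there is none, the distances from $s$ form the pointwise largest such potential, and their negations are the lowest Walrasian prices.

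It remains to simulate a probe at a vertex $a\in S_i\cup\{o_i\}$. Let $S=S_i-a$. Two value queries determine the weight of $(a,s)$. Since all weights are integral, we may round the finite thresholds up to integers. An item $b\notin S_i$ with finite threshold qualifies exactly when
\[ v_i(S+b)-v_i(S)>t_b,\qquad\text{where }t_b=v_i(S_i)-v_i(S)-\theta(b). \]
If some $t_b$ is negative, then $b$ qualifies by monotonicity. Otherwise make one demand query, with price $0$ on $S$, price $t_b+1/2$ on each candidate $b$, and price $W+1$ on all other items. Let $D$ be the answer. By monotonicity, $D\cup S$ is also a maximizer.

If $D$ contains an item $b\notin S$, then the marginal value of $b$ in $D\cup S$ is at least its price. So $b$ is a candidate, and by submodularity it qualifies. If $D\subseteq S$, then $S$ is a maximizer. Each candidate then has $v_i(S+b)-v_i(S)\le t_b+1/2$, so by integrality none qualifies.

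One more value query gives the weight of the edge found. Thus a probe costs $O(1)$ queries to a single buyer, and \Cref{thm:main} applies.
\end{proof}

\subsection{Matroid intersection}

\begin{proof}[Proof of \Cref{cor:matroid}]
Let $\omega$ be the weight function. For $y\in I$ and $x\notin I$, the exchange graph has an edge $(y,x)$ of weight $-\omega(x)$ if $I-y+x$ is independent in the first matroid. It has an edge $(x,y)$ of weight $\omega(y)$ if $I-y+x$ is independent in the second. The set $I$ has maximum weight for its size if and only if this graph has no negative cycle~\cite[Section~41.3]{Schrijver}.

The weight of an edge depends only on its head. So a probe asks for an out-neighbor in a known set $T$, which we may assume is non-empty. An element $y\in I$ has an out-neighbor in a set $T$ disjoint from $I$ exactly when $(I-y)\cup T$ has rank at least $|I|$ in the first matroid. An element $x\notin I$ has an out-neighbor in $T\subseteq I$ exactly when $(I\setminus T)+x$ is independent in the second matroid. Binary search on $T$ therefore answers a probe with $O(\log n)$ rank queries, and \Cref{thm:main} applies.
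\end{proof}

\end{document}
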